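\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\renewcommand\P{\mathbb P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand\id{\mathrm{id}}
\newcommand\To{\longrightarrow}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Perf{\operatorname{Perf}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand{\D}{D^b}
\newcommand{\mv}[1]{\overset{#1}{\rightsquigarrow}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
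\newtheorem*{conv}{Conventions}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title{All autoequivalences come from Seidel--Thomas twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segal observed that every autoequivalence is the twist around some spherical functor. We show that twists around spherical \emph{objects} are already universal. Any autoequivalence of any smooth and proper complex dg-category is intertwined, by a conservative functor, with a product of Seidel--Thomas twists on a Calabi--Yau hypersurface in a power of the surface $\F_1$. This product lies in the group generated by the twists around line bundles, and the functor is faithful if the category is defined over a number field. As an application we realize every birational self-map in the same way.
\end{abstract}

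\maketitle

\tableofcontents

\section{Introduction}

In \cite{Seg}, Segal showed that every autoequivalence of a derived category is the twist around some spherical functor (see \cite{Chr} for stable $\infty$-categories). His source category is manufactured from the autoequivalence, so the construction does not reduce it to anything simpler. At the opposite extreme are the original twists of Seidel and Thomas \cite{ST},
$$T_E = \big[\Hom(E,-)\otimes E \to \id\big],$$
where $E$ is a spherical object and the source is the derived category of a point. The most familiar examples live on a Calabi--Yau variety $Y$ with $H^i(\cO_Y)=0$ for $0<i<\dim Y$, where every line bundle is spherical. We write
$$G_Y\subset \operatorname{Aut}\D(Y)$$
for the group generated by the twists around line bundles. Mirror symmetry interprets these twists as monodromies in the K\"ahler moduli space \cite{Hor}.

Products of Seidel--Thomas twists really are special, since they act trivially on Hochschild homology outside degree zero. For instance the involution $-1$ of an elliptic curve is not such a product, and it does not become one after any fully faithful embedding (Remark \ref{rem.optimal}). Our aim is to show that all restrictions disappear once we allow functors which are not full, and that a single sequence of families of Calabi--Yau varieties is enough to see this.

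Let $\F_1$ be the blow-up of $\P^2$ in a point. For $n\geq 2$, a smooth anticanonical divisor in the toric Fano variety $(\F_1)^n$ is a simply connected Calabi--Yau variety of the above kind. Call a functor $j$ \emph{split} if the identity is a direct summand of $\rho j$ for some functor $\rho$. Split functors are faithful and conservative.

\begin{thm}\label{thm.main}
Let $\cD$ be a smooth and proper dg-category over $\C$, and let $\Phi_1,\dots,\Phi_r$ be autoequivalences of $\cD$. For all sufficiently large $n$, and every smooth anticanonical divisor $Y\subset (\F_1)^n$, there is a conservative functor
$$j:\cD\To\D(Y)$$
and there are elements $\beta_1,\dots,\beta_r\in G_Y$ such that
$$\beta_i\circ j\;\cong\; j\circ\Phi_i \qquad\text{for all } i.$$
Each $\beta_i$ is a product $T_{E_1}\cdots T_{E_m}$ of twists around spherical objects, with no inverses. If $\cD$ is defined over a number field then $j$ can be chosen to be split.
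\end{thm}

The last sentence puts no condition on the $\Phi_i$. We can also drop the condition on $\cD$, if we give up control of $Y$.

\begin{thm}\label{thm.rational}
For any $\cD$ and $\Phi_1,\dots,\Phi_r$ as above, there is a smooth projective rational variety $Y$, a split functor $j:\cD\to\D(Y)$, and products $\beta_i$ of twists around spherical objects on $Y$, such that $\beta_i j\cong j\Phi_i$ for all $i$.
\end{thm}

So the groups $G_Y$ reproduce every automorphism of a smooth projective variety, every Fourier--Mukai autoequivalence, and every standard derived autoequivalence of a finite-dimensional algebra of finite global dimension. We do not claim that relations between the $\Phi_i$ lift to relations between the $\beta_i$. They hold only after composing with $j$.

The proof has three steps. In Section \ref{sect.mutations} we assume that $\cD$ has a full exceptional collection, and obtain the autoequivalence by mutating around a loop of three copies of $\cD$. In Section \ref{sect.general} we remove this assumption by tensoring with a phantom, using results of Krah \cite{Krah} and Efimov \cite{Efi}, and then arrange that everything is defined over $\Q$. In Section \ref{sect.CY} we use the rational Hurewicz theorem to build all our exceptional objects out of line bundles on $(\F_1)^n$. The argument also applies to functors which are only partly invertible, and in Section \ref{sect.birational} we apply it to birational maps and to an undecidability result.

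The relation between twists and mutations that we use is well known \cite{ST, Sei, Can}. Halpern-Leistner and Shipman \cite{HLS} express window shifts through mutations and factor certain spherical twists into simpler ones, and Barbacovi \cite{Bar} uses gluing to combine several twists into one. Those results concern autoequivalences which are given as twists to begin with, whereas ours are arbitrary.

\begin{conv}
Our categories are idempotent-complete pretriangulated dg-categories over a subfield $k\subset\C$, and our functors are quasi-functors. We write $\Hom$ for the whole morphism complex, $[x\to y]$ for a cone, and $\Lambda_\C$ for the base change of $\Lambda$ to $\C$. For functors $u,v$ the notation $\Hom(u,v)=0$ means that $\Hom(ux,vy)=0$ for all $x,y$. An \emph{embedding} is a fully faithful functor.

Categories with a full exceptional collection are understood to be proper, and they are then smooth. A functor $F$ between smooth and proper categories has a left adjoint $F^*$ and a right adjoint $F^!$ \cite{TV}, and between smooth projective varieties it is a Fourier--Mukai functor \cite{Toen}.
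\end{conv}

\section{Mutations}\label{sect.mutations}

If $a:\Lambda\to\cA$ is an embedding of smooth and proper categories then we have the left mutation functor
$$L_a=\big[aa^!\to\id_\cA\big].$$
We write $L_E$ if the image of $a$ is generated by an exceptional object $E$. If $\Lambda$ has a full exceptional collection $(E_1,\dots,E_m)$ then $L_a=L_{aE_1}\cdots L_{aE_m}$.

\subsection{Two examples}

There are two standard ways to turn exceptional objects into spherical ones \cite{ST}, and both have the following property.

\begin{defn}
Let $Y$ be a smooth projective variety. A functor $\psi:\cA\to\D(Y)$ is \emph{anticanonical} if it sends exceptional objects to spherical objects, and the map
$$\Hom(u,v)\To\Hom(\psi u,\psi v)$$
is a quasi-isomorphism whenever $\Hom(v,u)=0$.
\end{defn}

This property survives if we precompose $\psi$ with an embedding.

\begin{eg}\label{eg.divisor}
Let $Z$ be a smooth projective variety of dimension $N\geq 2$, and let $i:Y\to Z$ be a smooth connected anticanonical divisor. The Koszul resolution of $\cO_Y$ and Serre duality give an exact triangle
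$$\Hom(v,u)^\vee[-N]\To\Hom(u,v)\To\Hom(i^*u,i^*v).$$
Since $\omega_Y$ is trivial, $i^*$ is anticanonical.
\end{eg}

\begin{eg}\label{eg.zerosection}
Let $W$ be a smooth projective variety of dimension $N$. Let $Y$ be the projective completion of the total space of $\omega_W$, with zero section $s:W\to Y$. Then $s^*\omega_Y$ is trivial, and
$$\Hom(s_*u,s_*v)=\Hom(u,v)\oplus\Hom(v,u)^\vee[-N-1].$$
So $s_*$ is anticanonical. It is also split, since pushing down to $W$ gives a left inverse.
\end{eg}

Suppose that $u,v:\cC\to\cA$ are functors and $E\in\cA$ is exceptional. We say there is a \emph{move} $u\mv{E}v$ if $\Hom(ux,E)=0$ for all $x\in \cC$, and $v\cong L_Eu$.

\begin{lem}\label{lem.twist}
If $\psi$ is anticanonical and $u\mv{E}v$, then $T_{\psi E}\,\psi u\cong\psi v$.
\end{lem}
\begin{proof}
The map $\Hom(E,ux)\to\Hom(\psi E,\psi ux)$ is a quasi-isomorphism, natural in $x$ and compatible with the evaluation maps to $\psi ux$. Now take cones.
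\end{proof}

Similarly, if $a$ is an embedding of $\Lambda=\langle E_1,\dots,E_m\rangle$, we write $u\mv{a}v$ if $\Hom(u,a)=0$ and $v\cong L_au$. This is a chain of $m$ moves, through $aE_m,\dots,aE_1$ in turn. The vanishing needed at each step holds because the $E_i$ are semi-orthogonal.

We will need to keep track of which objects occur in our moves. Given a set of exceptional objects, the objects \emph{constructible} from it form the smallest class which contains the set and is closed under isomorphisms, shifts, and the operation $(E,E')\mapsto L_EE'$ on exceptional pairs. Embeddings and base change preserve constructibility.

\subsection{The general construction}

\begin{defn}
Let $F$ be an endofunctor of a smooth and proper category. An object $x$ is \emph{regular} for $F$ if the map
$$\Hom(x,y)\To\Hom(Fx,Fy)$$
is a quasi-isomorphism for every object $y$. Equivalently, the counit $F^*Fx\to x$ is an isomorphism.
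\end{defn}

For an autoequivalence every object is regular. We need the more general notion because autoequivalences do not extend along embeddings.

\begin{lem}\label{lem.twocopies}
Let $\Lambda$ have a full exceptional collection, and let $a,b:\Lambda\to\cA$ be embeddings with $\Hom(b,a)=0$. Put $F=a^!b$ and $c=L_ab$.
\begin{enumerate}
\item[(i)] After restricting to the objects which are regular for $F$, we have
$$b\;\mv{a}\;c\;\mv{b}\;aF[1].$$
\item[(ii)] If $F\cong\id$ then $c$ is an embedding, and $a\mv{c}b$.
\end{enumerate}
\end{lem}
\begin{proof}
By definition we have $b\mv{a}c$, and there is an exact triangle of functors
\begin{equation}\label{eq.triangle} aF\To b\To c.\end{equation}
So $\Hom(cx,by)$ is the fibre of the map
$$\Hom(x,y)=\Hom(bx,by)\To\Hom(aFx,by)=\Hom(Fx,Fy).$$
This map is induced by $a^!b=F$, hence $\Hom(cx,by)=0$ for all $y$ when $x$ is regular. Also $L_bb=0$ and $L_ba=a$, so applying $L_b$ to \eqref{eq.triangle} gives $L_bc\cong aF[1]$. This proves (i).

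The functor $L_a$ is fully faithful on the left orthogonal of the image of $a$, so $c$ is an embedding, and $\Hom(a,c)=0$ by construction. If $F\cong\id$ then we have just seen that $\Hom(c,b)=0$. Applying $L_c$ to \eqref{eq.triangle} gives $L_ca\cong b$.
\end{proof}

So we can apply $F$ by moving from one copy of $\Lambda$ to another. It remains to get back to the first copy without undoing $F$, and we do this by passing through a third copy. One can picture three arcs going around an annulus, which carries a local system of categories with monodromy $F$ as in \cite{KS}.

Recall that for any functor $g:\Lambda\to\cA$ of smooth and proper categories we can \emph{glue $\Lambda$ to $\cA$ along $g$} \cite[\S 3]{Orl}. The result is a smooth and proper category with a semi-orthogonal decomposition $\langle\cA,b\Lambda\rangle$, where $b$ is an embedding and
$$\Hom(z,by)=\Hom(z,gy)\qquad\text{for } z\in\cA,\ y\in\Lambda.$$
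This bimodule determines the glued category up to equivalence.

\begin{prop}\label{prop.loop}
Let $\Lambda$ be a category over $k$ with a full exceptional collection, and let $F_1,\dots,F_r$ be endofunctors of $\Lambda$. Then there is a category $\cA$ over $k$ with a full exceptional collection, and an embedding $a:\Lambda\to\cA$, with the following property. For each $i$, after restricting to the objects of $\Lambda_\C$ which are regular for $F_i$, there is a chain of moves
$$a\rightsquigarrow\dots\rightsquigarrow aF_i$$
through objects constructible from the collection on $\cA$.
\end{prop}
\begin{proof}
Start with $\cA=\Lambda$ and $a=\id$. We enlarge $\cA$ once for each $i$, and enlarging it does not disturb the chains already found.

Put $F=F_i[-2]$. Glue a copy of $\Lambda$ to $\cA$ along $aF$, call it $b$, and put $c=L_ab$. Then
$$a^!b\cong F,\qquad a^!c=0,\qquad b^!a=0,\qquad b^!c\cong\id.$$
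Now glue on a further copy $e$, along the functor $a\oplus c$. We get
$$a^!e\cong a^!(a\oplus c)\cong\id\qquad\text{and}\qquad b^!e\cong b^!(a\oplus c)\cong\id.$$
These identities persist over $\C$. Apply Lemma \ref{lem.twocopies}(ii) to the pair $(a,e)$, and then Lemma \ref{lem.twocopies}(i) to the pairs $(b,e)$ and $(a,b)$. On regular objects this gives
$$a\;\mv{L_ae}\;e\;\mv{b}\;L_be\;\mv{e}\;b[1]\;\mv{a}\;c[1]\;\mv{b}\;aF[2]=aF_i.$$
The final category $\cA$ is glued from $2r+1$ copies of $\Lambda$, so it has a full exceptional collection. Every object that we moved through either belongs to this collection, or has the form $L_aeE$ with $E$ in the collection on $\Lambda$. All of these are constructible.
\end{proof}

\section{General categories}\label{sect.general}

Now we reduce an arbitrary category to one with a full exceptional collection. In this section every category comes with $r$ endofunctors. They are all treated in the same way, so we write just $F$.

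\begin{defn}
A \emph{transfer} from $(\cC,F)$ to $(\cC',F')$ is a conservative functor $\iota:\cC\to\cC'$ of smooth and proper categories over $\C$ such that:
\begin{enumerate}
\item[(i)] $F'\iota\cong\iota F$;
\item[(ii)] if $x$ is regular for $F$ then $\iota x$ is regular for $F'$;
\item[(iii)] if $\Hom(x,y)=0$ then $\Hom(\iota x,\iota y)=0$.
\end{enumerate}
\end{defn}

A composition of transfers is a transfer, and a composition of split functors is split. Condition (iii) is only needed for Section \ref{sect.birational}.

\begin{eg}\label{eg.embedding}
Any embedding $u:\cC\to\cC'$ is a split transfer, for $F'=uFu^!$. To check (ii), note that the map induced by $F'$ is the composition
$$\Hom(ux,y)\cong\Hom(x,u^!y)\To\Hom(Fx,Fu^!y)\cong\Hom(F'ux,F'y).$$
\end{eg}

\begin{eg}\label{eg.tensor}
Let $\cP$ be smooth and proper, and let $p\in\cP$ be a non-zero object. Then
$$-\boxtimes p:\;\cC\To\cC\otimes\cP$$
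is a split transfer, for $F'=F\otimes\id$. It is enough to test (ii) against the generators $y\boxtimes p'$, so both (ii) and (iii) follow from the K\"unneth formula. Composing with $\id\otimes\Hom(p,-)$ gives the functor $-\otimes\Hom(p,p)$, which has the identity as a summand.
\end{eg}

\subsection{Phantoms}

We need two embedding theorems. Both hold over any field.

\begin{thm}[Efimov \cite{Efi}]\label{thm.efimov}
Let $\cC$ be a smooth and proper dg-category. Suppose that the class of the diagonal bimodule lies in the image of
$$K_0(\cC^{op})\otimes K_0(\cC)\To K_0(\cC^{op}\otimes\cC).$$
Then $\cC$ embeds in a category with a full exceptional collection.
\end{thm}

\begin{thm}[{Orlov \cite[\S 5]{Orl}}]\label{thm.orlov}
A category with a full exceptional collection embeds in the derived category of a smooth projective rational variety.
\end{thm}

Efimov's hypothesis is very restrictive; it fails for an elliptic curve, for example. But Example \ref{eg.tensor} lets us force it.

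\begin{lem}\label{lem.phantom}
There is a non-zero smooth and proper category $\cP$ over $\Q$ such that $K_0(\cP^{op}\otimes\cP)=0$.
\end{lem}
\begin{proof}
Let $S$ be the blow-up of $\P^2$ in ten distinct points. Krah \cite{Krah} writes down thirteen line bundles whose classes form a basis of $K_0(S)$, and proves that for general complex points they form an exceptional collection which is not full. Being exceptional is an open condition on the points, by semi-continuity. So it holds for some ten rational points, and we use these to define $S$ over $\Q$.

Among the configurations where the collection is exceptional, fullness is also an open condition. Indeed, if we mutate a relative generator through the collection then we get a perfect complex on the family of surfaces, and its restriction to a fibre vanishes exactly when the collection is full there. The space of configurations is irreducible, so our collection on $S$ is not full.

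Let $\cP\subset\D(S)$ be its orthogonal. Then $\cP\neq0$ and $K_0(\cP)=0$. Since $S$ does have a full exceptional collection, $K_0(\D(S)^{op}\otimes\D(S))$ is spanned by exterior products. It projects onto $K_0(\cP^{op}\otimes\cP)$, and all the exterior products go to zero.
\end{proof}

\begin{prop}\label{prop.phantom}
Let $\cC$ be smooth and proper over $k$, and let $F$ be an endofunctor of $\cC_\C$. Then there is a category $\Lambda$ over $k$ with a full exceptional collection, and a split transfer $(\cC_\C,F)\to(\Lambda_\C,F')$. If $F$ is defined over $k$ then so is $F'$.
\end{prop}
\begin{proof}
Take $\cP$ from Lemma \ref{lem.phantom} and extend scalars to $k$. The diagonal bimodule of $\cC\otimes\cP$ is the exterior product of the two diagonals, so its class is zero. By Theorem \ref{thm.efimov} we can embed $\cC\otimes\cP$ in a suitable $\Lambda$. Now apply Examples \ref{eg.tensor} and \ref{eg.embedding}.
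\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rational}]
Apply Proposition \ref{prop.phantom} with $k=\C$ to get a split transfer $\iota:(\cD,\Phi_i)\to(\Lambda,F_i)$. Every object $\iota x$ is regular for every $F_i$. Take $a:\Lambda\to\cA$ from Proposition \ref{prop.loop}, embed $\cA$ in some $\D(W)$ by Theorem \ref{thm.orlov}, and compose with the functor from Example \ref{eg.zerosection}. This gives a split anticanonical functor $\psi:\cA\to\D(Y)$ with $Y$ rational.

Put $j=\psi a\iota$. By Lemma \ref{lem.twist}, the $i$th chain of moves gives a product of twists $\beta_i$ such that $\beta_ij\cong\psi aF_i\iota\cong j\Phi_i$.
\end{proof}

\subsection{Spreading out}

To control $Y$ we will need $\cA$ to be defined over $\Q$. Both our category and our functors might depend on transcendental parameters, so we turn these parameters into co-ordinates.

\begin{lem}\label{lem.spread}
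Let $X$ be a smooth projective complex variety, and let $F$ be an endofunctor of $\D(X)$. Then there is a smooth projective scheme $\cX$ over $\Q$, an endofunctor $F'$ of $\D(\cX)$, and a transfer
$$(\D(X),F)\To(\D(\cX_\C),F').$$
If $X$ is defined over a number field then the transfer can be chosen to be split.
\end{lem}
\begin{proof}
Choose a finitely generated smooth $\Q$-subalgebra $R\subset\C$ such that $X$ descends to a smooth projective family $\cX_U$ over $U=\Spec R$, and the kernel of $F$ descends to a perfect complex on $\cX_U\times_U\cX_U$. By resolution of singularities we can extend this family to a morphism $\cX\to B$ of smooth projective $\Q$-schemes, where $U\subset B$ is open with preimage $\cX_U$. Extend the kernel to a bounded coherent complex on $\cX\times_B\cX$, and push it forward to $\cX\times\cX$. This defines $F'$.

Now extend all scalars from $\Q$ to $\C$. The inclusion $R\subset\C$ becomes a closed point $s\in U$ whose fibre is $X$. Let $\kappa:X\to\cX$ be the inclusion. We claim that the conservative functor $\kappa_*$ is a transfer.

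Since the kernel of $F'$ is supported on $\cX\times_B\cX$, the functor $F'$ preserves objects supported on $X$, and it commutes with restriction to $\cX_U$. Morphisms out of an object supported on $X$ can be computed on $\cX_U$. So we may replace $\cX$ by $\cX_U$. There $F'$ is a relative Fourier--Mukai functor for a smooth projective family, so it is $\Perf(U)$-linear and has a $\Perf(U)$-linear left adjoint. Under the identification
$$\D(X)=\D(\cX_U)\otimes_{\Perf(U)}\Perf(s)$$
this adjunction base changes to the adjunction between $F^*$ and $F$, and $\kappa_*$ becomes $\id\otimes s_*$. Hence $F'\kappa_*\cong\kappa_*F$, and the counit at $\kappa_*x$ is the image under $\kappa_*$ of the counit at $x$. This proves conditions (i) and (ii). The normal bundle of $X$ is trivial, so $\kappa^*\kappa_*x$ is a finite iterated extension of shifts of $x$, and this proves (iii).

If $X$ has a model $X_0$ over a number field $k$, then we take $R\supset k$ and $\cX=X_0\times_kB$. Over $\C$ the component of $\cX$ containing $X$ is a product of $X$ with another variety, and the projection to $X$ gives a left inverse to $\kappa_*$.
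\end{proof}

\begin{prop}\label{prop.overQ}
Let $\cD$ be smooth and proper over $\C$, with endofunctors $F_1,\dots,F_r$. Then there is a transfer $(\cD,F_i)\to(\Lambda_\C,F_i')$, where $\Lambda$ has a full exceptional collection and both $\Lambda$ and the $F'_i$ are defined over $\Q$. If $\cD$ is defined over a number field then the transfer can be chosen to be split.
\end{prop}
\begin{proof}
Let $k$ be a number field over which $\cD$ is defined if there is one, and otherwise let $k=\C$. By Proposition \ref{prop.phantom}, Theorem \ref{thm.orlov} and Example \ref{eg.embedding}, there is a split transfer from $\cD$ to some $\D(X)$ with $X$ defined over $k$. Now apply Lemma \ref{lem.spread}, and then apply Proposition \ref{prop.phantom} again, this time to $\D(\cX)$ over $\Q$.
\end{proof}

\section{Calabi--Yau hypersurfaces}\label{sect.CY}

The varieties in Theorem \ref{thm.orlov} need not have a smooth anticanonical divisor. In this section we replace them with $(\F_1)^n$, in a way which makes all our exceptional objects constructible from line bundles.

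\subsection{Posets}

For a finite poset $P$, let $\Perf(P)$ be the bounded derived category of contravariant functors from $P$ to finite-dimensional $\Q$-vector spaces. The representable functors $h_p$ form a full exceptional collection. We have $\Hom(h_p,M)=M(p)$, and in particular $\Hom(h_p,h_q)$ is $\Q$ if $p\leq q$ and zero otherwise.

By a \emph{$P$-complex} we mean a finite simplicial complex $\Delta$ with non-empty subcomplexes $\Delta_p$, such that $\Delta_q\subset\Delta_p$ whenever $p\leq q$. Taking reduced rational chains on each $\Delta_p$ gives an object $\widetilde C(\Delta_\bullet)\in\Perf(P)$. The next lemma is a derived version of the realization theorem for persistence modules \cite{CZ, HOST}.

\begin{lem}\label{lem.hurewicz}
For any $M\in\Perf(P)$ there is a $P$-complex with $\widetilde C(\Delta_\bullet)\cong M[m]$ for some integer $m$.
\end{lem}
\begin{proof}
List the elements of $P$ as $p_1,p_2,\dots$, with larger elements before smaller ones. We construct, by induction on $s$, a $P$-complex and a morphism
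$$\phi:\widetilde C(\Delta_\bullet)\To M[m]$$
which is a quasi-isomorphism at $p_1,\dots,p_s$. For $s=0$ we take a point. Note that we are always free to suspend $\Delta$ and all the $\Delta_p$, which replaces $\phi$ by $\phi[1]$.

Let $p=p_{s+1}$, and let $K$ be the fibre of $\phi$. Choose a homogeneous basis $v_l$ for the homology of $K(p)$, with $v_l$ in homological degree $d_l$. The stable Hurewicz map is a rational isomorphism \cite{Ser}. So after suspending enough times and rescaling the $v_l$, we may assume that $d_l\geq 2$, and that the image of $v_l$ in $\widetilde H_{d_l}(\Delta_p;\Q)$ is the class of a map
$$g_l:S^{d_l}\To\Delta_p.$$
Make each $g_l$ simplicial, and attach its simplicial mapping cone \cite[\S 2.C]{Hat} to $\Delta$ and to every $\Delta_q$ with $q\leq p$. The reduced chain complex of the new $P$-complex is the cone on the composition
$$\bigoplus_l h_p[d_l]\stackrel{v}{\To}K\To\widetilde C(\Delta_\bullet),$$
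where $v$ is given by the classes $v_l$. By the octahedral axiom $\phi$ extends to this cone, and the fibre of the extension is the cone on $v$. This fibre vanishes at $p$ by the choice of the $v_l$. It vanishes at $p_1,\dots,p_s$ because both $K$ and $h_p$ do.
\end{proof}

\begin{prop}\label{prop.poset}
Let $\cA$ be a category over $\Q$ with a full exceptional collection $(E_1,\dots,E_N)$. Then there is a finite poset $P$ and an embedding $\cA\to\Perf(P)$ which sends each $E_i$ to an object constructible from the $h_p$.
\end{prop}
\begin{proof}
For $N=1$ we take a point. By induction, suppose that we have such an embedding of $\cA'=\langle E_1,\dots,E_{N-1}\rangle$ in $\Perf(P)$. The category $\cA$ is obtained by gluing $\Perf(\Q)$ to $\cA'$ along the object $M\in\cA'$ which represents $\Hom(-,E_N)$. View $M$ as an object of $\Perf(P)$, and choose $\Delta_\bullet$ and $m$ as in Lemma \ref{lem.hurewicz}.

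Let $\Sigma$ be the set of simplices of $\Delta$, ordered by reverse inclusion. We define a poset
$$P'=P\sqcup\Sigma\sqcup\{t\}$$
by keeping the orders on $P$ and $\Sigma$, declaring that $p<\sigma$ whenever $\sigma\in\Delta_p$, and making $t$ the top element. This relation is transitive because the $\Delta_p$ are a decreasing family of subcomplexes. The inclusions of $P$ and $\Sigma$ in $P'$ induce embeddings on $\Perf$, whose right adjoints are the restriction functors.

Let $E$ be the left mutation of $h_t$ through $\Perf(\Sigma)$. It is exceptional and constructible, and $\Hom(E,h_p)=0$ for all $p\in P$. Let us compute its restriction to $P$. The restriction of $h_t$ to $\Sigma$ is the constant functor $\Q$. The image of this under the embedding $\Perf(\Sigma)\to\Perf(P')$ is its derived left Kan extension, whose value at $p$ is the chain complex of the nerve of
$$\{\sigma\in\Sigma\;:\;p<\sigma\}.$$
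This nerve is the barycentric subdivision of $\Delta_p$, and the counit to $h_t(p)=\Q$ is the augmentation. All this is natural in $p$, so
$$E|_P\;\cong\;\widetilde C(\Delta_\bullet)[1]\;\cong\;M[m+1].$$
Therefore $\langle\cA',E[-m-1]\rangle\subset\Perf(P')$ is also obtained by gluing $\Perf(\Q)$ to $\cA'$ along $M$. So it is equivalent to $\cA$, with $E[-m-1]$ corresponding to $E_N$.
\end{proof}

\subsection{Line bundles}

We can now prove Theorem \ref{thm.main}, in a slightly more general form.

\begin{thm}\label{thm.general}
Let $\cD$ be smooth and proper over $\C$, with endofunctors $F_1,\dots,F_r$. For all sufficiently large $n$, and every smooth anticanonical divisor $Y\subset(\F_1)^n$, there is a conservative functor $j:\cD\to\D(Y)$, and there are products of Seidel--Thomas twists $\beta_i\in G_Y$, such that:
\begin{enumerate}
\item[(i)] $\beta_ij\cong jF_i$ on the subcategory of objects which are regular for $F_i$;
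\item[(ii)] if $\Hom(x,y)=\Hom(y,x)=0$ then $\Hom(jx,jy)=0$.
\end{enumerate}
If $\cD$ is defined over a number field then $j$ can be chosen to be split.
\end{thm}
\begin{proof}
Propositions \ref{prop.overQ}, \ref{prop.loop} (with $k=\Q$) and \ref{prop.poset} give us a transfer $\iota:(\cD,F_i)\to(\Lambda_\C,F_i')$, and embeddings
$$\Lambda\stackrel{a}{\To}\cA\To\Perf(P).$$
Take any $n>|P|$, and use the elements of $P$ to label some of the first $n-1$ factors of $(\F_1)^n$.

Let $C\subset\F_1$ be the exceptional curve. We have $H^*(\cO)=H^*(\cO(C))=\C$ and $H^*(\cO(-C))=0$. Let $C_q$ be the pull-back of $C$ from the factor labelled $q$, and define line bundles
$$\mathcal L_p=\cO\Big(\sum_{q\leq p}C_q\Big)\qquad\text{on } Z=(\F_1)^{n-1}.$$
By the K\"unneth formula $\Hom(\mathcal L_p,\mathcal L_{p'})$ vanishes unless $p\leq p'$, in which case it is spanned by the tautological section. So $h_p\mapsto\mathcal L_p$ defines an embedding $\Perf(P)_\C\to\D(Z)$. Let $\pi:Y\to Z$ be the projection, and let $\psi$ be the composition
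$$\Perf(P)_\C\To\D(Z)\stackrel{\pi^*}{\To}\D(Y).$$

Pulling back from $Z$ to $(\F_1)^n$ is an embedding, so $\psi$ is anticanonical by Example \ref{eg.divisor}. It is also split. Indeed, the Koszul resolution gives
$$\pi_*\cO_Y=\big[\omega_Z[-2]\to\cO_Z\big],$$
and the map here lies in $H^2(Z,\omega_Z^{-1})$, which is zero by Kodaira vanishing. So the identity is a summand of $\pi_*\pi^*$.

Put $j=\psi a\iota$. This is conservative, and it is split if $\iota$ is. It satisfies (ii) because $\iota$ is a transfer and $\psi$ is anticanonical. The functor $\iota$ preserves regular objects, so Proposition \ref{prop.loop} and Lemma \ref{lem.twist} give a product of twists $\beta_i$ such that, on regular objects,
$$\beta_ij\;\cong\;\psi aF_i'\iota\;\cong\;jF_i.$$

It remains to see that $\beta_i\in G_Y$. Its factors have the form $T_{\psi E}$ with $E$ constructible from the $h_p$, and we claim that every such twist lies in $G_Y$. This holds for $E=h_p$ because $\psi h_p$ is a line bundle, and shifting $E$ does not change the twist. If $(E,E')$ is an exceptional pair then $\psi L_EE'\cong T_{\psi E}\psi E'$ by Lemma \ref{lem.twist}, and hence
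$$T_{\psi L_EE'}\;\cong\;T_{\psi E}\,T_{\psi E'}\,T_{\psi E}^{-1}.$$
The claim follows by induction.
\end{proof}

\begin{rem}
When $\cD$ is defined over a number field we can say exactly how far $j$ is from being full. Each step in the construction of $\iota$ tensors all morphism complexes by a fixed finite-dimensional graded vector space. So there is such a space $V\neq 0$ with
$$\Hom(jx,jy)\;\cong\;\big(\Hom(x,y)\otimes V\big)\oplus\big(\Hom(y,x)\otimes V\big)^\vee[1-2n].$$
Apart from the factor $V$ and a shift, these are the morphism complexes in Segal's category $\cD_\Phi$ \cite{Seg}, where $\Phi$ is the inverse Serre functor.
\end{rem}

\begin{rem}\label{rem.optimal}
In general $j$ cannot have a left inverse, whatever $Y$ we use, so in particular it cannot be an embedding. The functor $\Hom(E,-)\otimes E$ factors through $\Perf(\C)$, so $T_E$ acts as the identity on $H\!H_m(Y)$ for all $m\neq0$. If $\rho j\cong\id$ and $\beta j\cong j\Phi$ for a product of twists $\beta$, then $\Phi\cong\rho\beta j$ acts as the identity on $H\!H_m(\cD)$ for all $m\neq 0$. But the involution $-1$ of an elliptic curve acts as $-1$ on $H\!H_1$.
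\end{rem}

\section{Birational maps}\label{sect.birational}

A birational map does not usually induce an autoequivalence. However, it does induce a functor for which most points are regular, and that is all that Theorem \ref{thm.general} needs.

\begin{cor}\label{cor.birational}
Let $X$ be a smooth projective complex variety, and let $f_1,\dots,f_r$ be birational self-maps of $X$. Let $U_i\subset X$ be an open set on which $f_i$ is an open immersion. For all sufficiently large $n$, and every smooth anticanonical divisor $Y\subset(\F_1)^n$, there is a perfect complex $\mathcal K$ on $X\times Y$, and there are elements $\beta_i\in G_Y$, such that:
\begin{enumerate}
\item[(i)] the objects $\mathcal K_x\in\D(Y)$, for closed points $x\in X$, are non-zero and pairwise orthogonal;
\item[(ii)] $\beta_i(\mathcal K_x)\cong\mathcal K_{f_i(x)}$ for all $x\in U_i$.
\end{enumerate}
\end{cor}
\begin{proof}
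Let $\Gamma_i\subset X\times X$ be the closure of the graph of $f_i$, and let $F_i$ be the Fourier--Mukai functor with kernel $\cO_{\Gamma_i}$. The graph of $f_i|_{U_i}$ is closed in both $U_i\times X$ and $X\times f_i(U_i)$, so it equals the intersection of $\Gamma_i$ with either of them. Hence $F_i\cO_x\cong\cO_{f_i(x)}$ for $x\in U_i$, and
$$(F_iy)|_{f_i(U_i)}\;\cong\; f_{i*}(y|_{U_i})$$
naturally in $y\in\D(X)$. Morphisms out of a skyscraper sheaf are computed locally, so $\cO_x$ is regular for $F_i$. Now apply Theorem \ref{thm.general}, and let $\mathcal K$ be the kernel of $j$, so that $\mathcal K_x=j\cO_x$.
\end{proof}

So the dynamics of the groups $G_Y$ on objects includes all of birational dynamics. Here is one consequence.

\begin{cor}
For all sufficiently large $n$, and every smooth anticanonical divisor $Y\subset(\F_1)^n$, there is a finitely generated subgroup $H\subset G_Y$, and an algebraic family of objects $\mathcal K_g\in\D(Y)$ indexed by $4\times4$ matrices, with the following property. No algorithm decides, given $g\in SL_4(\Z)$, whether $\mathcal K_g$ lies in the $H$-orbit of $\mathcal K_1$.
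\end{cor}
\begin{proof}
Mihailova \cite{Mih} constructed a finitely generated subgroup of the product of two free groups of rank two whose membership problem is undecidable. This product embeds in $SL_2(\Z)\times SL_2(\Z)$, so we get such a subgroup $H_0\subset SL_4(\Z)$.

Let $H_0$ act by left multiplication on the space of $4\times 4$ matrices, and hence on its projective completion $X=\P^{16}$. Apply Corollary \ref{cor.birational} to a set of generators of $H_0$, with $U_i=X$, and let $H$ be generated by the $\beta_i$. The $H$-orbit of $\mathcal K_1$ consists of the objects $\mathcal K_g$ with $g\in H_0$. The objects in the family are pairwise non-isomorphic, so $\mathcal K_g$ lies in this orbit if and only if $g\in H_0$.
\end{proof}

\begin{thebibliography}{HOST}

\bibitem[Bar]{Bar} F. Barbacovi, \emph{On the composition of two spherical twists}, arXiv:2006.06016.

\bibitem[Can]{Can} A. Canonaco, \emph{Exceptional sequences and derived autoequivalences}, arXiv:0801.0173.

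\bibitem[CZ]{CZ} G. Carlsson and A. Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. 42 (2009).

\bibitem[Chr]{Chr} M. Christ, \emph{Spherical monadic adjunctions of stable infinity categories}, arXiv:2010.05294.

\bibitem[Efi]{Efi} A. I. Efimov, \emph{Wall finiteness obstruction for DG categories}, arXiv preprint (2023).

\bibitem[HLS]{HLS} D. Halpern-Leistner and I. Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. 303 (2016).

\bibitem[HOST]{HOST} H. Harrington, N. Otter, H. Schenck and U. Tillmann, \emph{Stratifying multiparameter persistent homology}, arXiv:1708.07390.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press (2002).

\bibitem[Hor]{Hor} R. P. Horja, \emph{Hypergeometric functions and mirror symmetry in toric varieties}, arXiv:math/9912109.

\bibitem[KS]{KS} M. Kapranov and V. Schechtman, \emph{Perverse schobers}, arXiv:1411.2772.

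\bibitem[Kra]{Krah} J. Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024).

\bibitem[Mih]{Mih} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958).

\bibitem[Orl]{Orl} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem[Seg]{Seg} E. Segal, \emph{All autoequivalences are spherical twists}, Int. Math. Res. Not. (2018), arXiv:1603.06717.

\bibitem[Sei]{Sei} P. Seidel, \emph{Vanishing cycles and mutation}, European Congress of Mathematics (Barcelona, 2000), Vol. II, Birkh\"auser (2001).

\bibitem[ST]{ST} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953).

\bibitem[To]{Toen} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

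\bibitem[TV]{TV} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).

\end{thebibliography}

\end{document}
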